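# Relaxation of cohesive energies for structured deformations: all growth exponents, inhomogeneous media, and a concentration effect

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the full relaxation, in the sense of structured deformations, of energies with a bulk density of $p$-growth and a surface density comparable to $|\zeta|\wedge1$. The result holds for every $p\ge1$ and for $x$-dependent densities. The surface density need not be subadditive, monotone, or differentiable at the origin. The best previous full representation, due to Donati and Friedrich, requires $p>1$, $x$-independent densities, and hypotheses of all three kinds. For $p=1$ and $d\ge2$ we show that the Choksi–Fonseca cell formula is false in this setting, and we find the correct formula. We also obtain the sharp form of the approximation theorem.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$ be bounded and open, let $p\ge1$, and put $\mathbb M=\mathbb R^{k\times d}$. We write $\mathcal L=\mathcal L^d$ and $\mathcal H=\mathcal H^{d-1}$. For $O\subset\Omega$ open and $u\in SBV(O;\mathbb R^k)$ let
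$$E(u,O)=\int_O\Psi(x,\nabla u)\,dx+\int_{J_u\cap O}\gamma(x,[u],\nu_u)\,d\mathcal H .$$
Following Choksi and Fonseca [9], the energy of a structured deformation $(g,G)$ is
$$I(g,G,O)=\inf\Big\{\liminf_n E(u_n,O):\ u_n\in SBV(O;\mathbb R^k),\ u_n\to g\text{ in measure},\ \nabla u_n\rightharpoonup G\Big\}.$$
The last convergence is weak in $L^p(O)$ if $p>1$, and weak\* in $\mathcal M_b(O)=C_0(O)^*$ if $p=1$.

### Previous results

For surface densities comparable to $|\zeta|$, cell formulas for $I$ were obtained in [9]. In that setting Šilhavý [18] identified the relaxation of purely interfacial energies with a subadditive envelope. Krömer, Kružík, Morandotti and Zappale [17] treated measure-valued $G$ for $p=1$. Carathéodory bulk densities are treated in [5], and more general differential operators in [13].

For *cohesive* densities, which are comparable to $|\zeta|\wedge1$, the best known results are those of Donati and Friedrich [15]. They take $\Omega$ Lipschitz, $g\in GBV_\star$, $G\in L^p$, $\Psi$ locally Lipschitz in the gradient, and $\gamma$ subadditive. They prove the following.

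* **Relaxation I.** The bulk and jump parts of $I$ are integrals, with densities defined in terms of $I$ itself.
* **Relaxation II.** Suppose also that $p>1$, that $\Psi$ is continuous in $x$, and that $\gamma$ is quasi-monotone and has a slope $\gamma^0$ at the origin, attained at a uniform rate. Then the two densities are given by the Choksi–Fonseca cell formulas.
* **Relaxation III.** If moreover $\Psi$ and $\gamma$ do not depend on $x$, then the Cantor part is represented as well.

They also prove an approximation theorem with an unspecified constant.

### What is new

Theorem 1 represents all of $I$, including its Cantor part, directly in terms of $\Psi$ and $\gamma$.

1. For $p>1$ it needs fewer hypotheses than Relaxation I. In particular $\Psi$ may be merely measurable in $x$. The Cantor density is an explicit convex function that does not depend on $\Psi$.
2. It settles the case $p=1$, with $G$ an arbitrary finite measure. For $d\ge2$ the formula of Relaxation II fails, and an infimal convolution has to be added.
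3. It gives the exact cost in the approximation theorem, and hence the optimal constants (Corollary 3).

The main tool is a Legendre transform in the variable $G$. It reduces the bulk and Cantor lower bounds to the classical semicontinuity theorem in $BV$. We combine it with truncations at *small* amplitudes, which need no monotonicity of $\gamma$. We neither use nor extend the abstract representation theorem of [15].

Several other ingredients are borrowed. The envelope $\Phi$ below adapts that of [18]. Infimal convolutions of bulk and surface densities go back to [6, 8]. Averaging over truncations is a classical device of De Giorgi, used at large amplitudes in [11, 15]. The covering argument in Section 7 follows the idea of the global method [7].

## 2. Statement of the results

### Hypotheses

Let $\omega$ be bounded and nondecreasing with $\omega(0+)=0$, and let $c,C>0$. We assume the following for all values of the variables.

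**(A1)** $\Psi:\Omega\times\mathbb M\to[0,\infty)$ is Carathéodory and $c|A|^p-C\le\Psi(x,A)\le C(1+|A|^p)$.

**(A2)** $\gamma$ is Borel, $\gamma(x,\zeta,\nu)=\gamma(x,-\zeta,-\nu)$, and
$$c(|\zeta|\wedge1)\le\gamma(x,\zeta,\nu)\le C(|\zeta|\wedge1),\qquad |\gamma(x,\zeta,\nu)-\gamma(y,\zeta,\nu)|\le\omega(|x-y|)(|\zeta|\wedge1).$$

**(A3)** Only if $p=1$: $\ |\Psi(x,A)-\Psi(y,A)|\le\omega(|x-y|)|A|+C$.

Condition (A3) asks for continuity in $x$ only at infinity. It is weaker than condition $(\Psi5)$ of [15]. Below, $C$ may change from line to line.

### The space $GBV_\star$

We recall the facts we need from [12, 14]; see also [15, Section 2 and Appendix A]. The space $GBV_\star(\Omega;\mathbb R^k)$ consists of the $g\in GBV(\Omega)^k$ for which
$$V_g=|\nabla g|\mathcal L+|D^cg|+(|[g]|\wedge1)\,\mathcal H\llcorner J_g$$
is a finite measure. It is a vector space on which $\nabla$ and $D^c$ are linear, and it is stable under gluing along Lipschitz boundaries. The set $J_g$ is countably rectifiable, possibly with $\mathcal H(J_g)=\infty$. The approximate limit $\tilde g\in\mathbb R^k$ exists $\mathcal H$-a.e. outside $J_g$. The measure $D^cg$ vanishes on sets that are $\sigma$-finite for $\mathcal H$.

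Fix $T\in C^1_c(\mathbb R^k;\mathbb R^k)$ with $T(z)=z$ for $|z|\le1$ and $T(z)=0$ for $|z|\ge2$. Put $T_{a,r}(z)=rT((z-a)/r)$. Then $v=T_{a,r}(g)$ belongs to $BV(\Omega;\mathbb R^k)$, it jumps only on $J_g$, and
$$\nabla v=\nabla T_{a,r}(g)\nabla g,\qquad D^cv=\nabla T_{a,r}(\tilde g)D^cg,\qquad v^\pm=T_{a,r}(g^\pm).\tag{2.1}$$

A pair $(g,G)$ is *admissible* if $g\in GBV_\star(\Omega;\mathbb R^k)$ and either $G\in L^p(\Omega;\mathbb M)$ (for $p>1$) or $G\in\mathcal M_b(\Omega;\mathbb M)$ (for $p=1$).

Let $\Sigma=J_g$. If $p=d=1$, add to $\Sigma$ the atoms of $G$, with $[g]=0$ and $\nu_g=1$ at the added points. Decompose
$$G=G^a\mathcal L+G^j\,\mathcal H\llcorner\Sigma+G^c,\qquad G^c\perp\mathcal L+\mathcal H\llcorner\Sigma,$$
and put $\sigma=|D^cg|+|G^c|$. For $p>1$ we have $G^j=0$ and $G^c=0$.

### The densities

For $0<\delta\le1$ define, using finite sums,
$$\Phi_\delta(x,A)=\inf\Big\{\sum_it_i\gamma(x,\zeta_i,\nu_i):\ A=\sum_it_i\,\zeta_i\otimes\nu_i,\ t_i>0,\ |\zeta_i|\le\delta,\ |\nu_i|=1\Big\},$$
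and let $\Phi=\sup_\delta\Phi_\delta$. With $Q=(-\frac12,\frac12)^d$, let
$$H(x,A,L)=\inf\int_Q\big[\Psi(x,P(y))+\Phi(x,A+\nabla\varphi(y)-P(y))\big]\,dy .\tag{2.2}$$
The infimum is over $\varphi\in C_c^\infty(Q;\mathbb R^k)$ and $P\in L^p(Q;\mathbb M)$ with $\int_QP=L$.

We call $p=1$, $d\ge2$ the *concentration case*. In this case let
$$\psi(x,M)=\lim_{t\to\infty}\Psi^{**}(x,tM)/t,$$
where $\Psi^{**}(x,\cdot)$ is the convex envelope of $\Psi(x,\cdot)$. In all other cases let $\psi(x,0)=0$ and $\psi(x,M)=+\infty$ for $M\neq0$. Put
$$W(x,A,L)=\inf_{M\in\mathbb M}\{H(x,A,L-M)+\psi(x,M)\},\qquad W^\infty(x,A,M)=\limsup_{t\to\infty}\frac{W(x,tA,tM)}t .$$
Thus $W=H$ except in the concentration case.

Let $Q_\nu$ be a unit cube centred at $0$ with two faces orthogonal to $\nu$, and let $v_{\zeta,\nu}=\zeta\,1_{\{y\cdot\nu>0\}}$. Let $\mathcal C(\zeta,\nu)$ be the set of $u\in SBV(Q_\nu;\mathbb R^k)$ that equal $v_{\zeta,\nu}$ near $\partial Q_\nu$. Define
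$$h_0(x,\zeta,\nu)=\inf\Big\{\int_{J_u}\gamma(x,[u],\nu_u)\,d\mathcal H:\ u\in\mathcal C(\zeta,\nu),\ \nabla u=0\Big\}.$$
For $p>1$ put $h(x,\zeta,0,\nu)=h_0(x,\zeta,\nu)$. For $p=1$ put
$$h(x,\zeta,M,\nu)=\liminf_{\rho\to0+}\ \inf_{\substack{u\in\mathcal C(\zeta,\nu)\\ \int\nabla u=M}}\Big\{\int_{Q_\nu}\rho\,\Psi\Big(x,\frac{\nabla u}\rho\Big)dy+\int_{J_u}\gamma(x,[u],\nu_u)\,d\mathcal H\Big\}.\tag{2.3}$$

**Theorem 1.** *Assume (A1)–(A3). For every admissible $(g,G)$ and every open $O\subset\Omega$,*
$$I(g,G,O)=\int_OW(x,\nabla g,G^a)\,dx+\int_OW^\infty\Big(x,\frac{dD^cg}{d\sigma},\frac{dG^c}{d\sigma}\Big)d\sigma+\int_{\Sigma\cap O}h(x,[g],G^j,\nu_g)\,d\mathcal H .\tag{2.4}$$
*In particular, for $p>1$,*
$$I(g,G,O)=\int_OH(x,\nabla g,G)\,dx+\int_O\Phi\Big(x,\frac{dD^cg}{d|D^cg|}\Big)d|D^cg|+\int_{J_g\cap O}h_0(x,[g],\nu_g)\,d\mathcal H .\tag{2.5}$$

Measurability of the integrands is part of the conclusion. The next result makes the densities more explicit. We fix $x$ and omit it.

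**Proposition 2.**

*(a) Suppose that $\gamma(s\zeta,\nu)/s\to\gamma^0(\zeta,\nu)$ as $s\to0+$, uniformly for $|\zeta|=|\nu|=1$. Then $H$ is the Choksi–Fonseca density:*
$$H(A,L)=\inf\Big\{\int_Q\Psi(\nabla u)\,dy+\int_{J_u}\gamma^0([u],\nu_u)\,d\mathcal H\Big\},\tag{2.6}$$
*where $u\in SBV(Q;\mathbb R^k)$, $u=Ay$ near $\partial Q$, $\nabla u\in L^p$, and $\int_Q\nabla u=L$.*

*(b) One has $W(A,L)\ge\min_{P\in\mathbb M}\{\Psi^{**}(P)+\Phi(A-P)+\psi(L-P)\}$. Equality holds if $\Psi$ is convex or if $\min\{k,d\}=1$.*

*(c) In the concentration case, suppose that $\Psi(tA)/t\to\Psi^\infty(A)$ as $t\to\infty$, uniformly for $|A|=1$. Then in (2.3) one may replace $\rho\Psi(\cdot/\rho)$ by $\Psi^\infty$ and omit the limit. Moreover, if $\operatorname{rank}A\le1$, then*
$$W^\infty(A,M)=\min_{P\in\mathbb M}\{\psi(P)+\Phi(A-P)+\psi(M-P)\}.$$

The hypothesis in (a) follows from $(\gamma6)$ of [15]. Hence (2.5) contains Relaxation II and III.

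**Example (failure of the cell formula for $p=1$).** Let $d\ge2$, $k=1$, $\Psi(A)=|A|$ and $\gamma=|\zeta|\wedge1$. These densities satisfy $(\Psi1)$–$(\Psi5)$ and $(\gamma1)$–$(\gamma6)$ of [15] with $p=1$. Here $\Phi=\psi=|\cdot|$, and (2.6) equals $|L|+|A-L|$. The true density is
$$W(A,L)=\min_P\{|P|+|A-P|+|L-P|\},$$
the length of the Steiner tree of $0,A,L$. In particular $I(0,L,\Omega)=|L|\,\mathcal L(\Omega)$, which is half the value predicted by (2.6).

**Corollary 3 (sharp approximation theorem).** *Assume (A2). Let $g\in GBV_\star(\Omega;\mathbb R^k)$ and $G\in L^1(\Omega;\mathbb M)$. Among sequences $u_n\in SBV(\Omega;\mathbb R^k)$ with $u_n\to g$ in measure and $\nabla u_n=G$, the minimum of $\liminf_n\int_{J_{u_n}}\gamma(x,[u_n],\nu_{u_n})\,d\mathcal H$ is*
$$\int_\Omega\Phi(x,\nabla g-G)\,dx+\int_\Omega\Phi\Big(x,\frac{dD^cg}{d|D^cg|}\Big)d|D^cg|+\int_{J_g}h_0(x,[g],\nu_g)\,d\mathcal H .\tag{2.7}$$
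*In particular, let $\mathcal V(u)=\sum_iV_{u_i}(\Omega)$ be the functional of [15], and let $G_i$ be the rows of $G$. There is such a sequence with*
$$\limsup_n\mathcal V(u_n)\le\mathcal V(g)+2\sum_i\|G_i\|_{L^1},$$
*and both constants $1$ and $2$ are optimal.*

## 3. Properties of the densities

Each $\Phi_\delta(x,\cdot)$ is convex and positively one-homogeneous, with $c|A|\le\Phi_\delta(x,A)\le C|A|$. These functions increase as $\delta\downarrow0$. So $\Phi$ has the same properties, and by Dini's theorem the convergence is uniform on the unit sphere.

By (A1)–(A3), with $\kappa=1+C\omega(|x-y|)$,
$$\gamma(x,\cdot)\le\kappa\gamma(y,\cdot),\qquad \Phi(x,\cdot)\le\kappa\Phi(y,\cdot).\tag{3.1}$$
If $p=1$, we also have
$$\Psi(x,\cdot)\le\kappa\Psi(y,\cdot)+C,\qquad\psi(x,\cdot)\le\kappa\psi(y,\cdot),\qquad W(x,\cdot)\le\kappa W(y,\cdot)+C.\tag{3.2}$$

Note that $\Phi_\delta(x,\zeta\otimes\nu)\le\gamma(x,\zeta,\nu)$ for $|\zeta|\le\delta$. Hence for each $x_0$ and $\varepsilon>0$ there is $\delta\in(0,1]$ such that
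$$\Phi(x_0,\zeta\otimes\nu)\le\gamma(x,\zeta,\nu)+\varepsilon|\zeta|\qquad\text{if }|\zeta|\le\delta,\ |x-x_0|\le\delta .\tag{3.3}$$

Jensen's inequality and the choice $\varphi=0$, $P=L$ give
$$\Psi^{**}(x,L)+\Phi(x,A-L)\le H(x,A,L)\le\Psi(x,L)+\Phi(x,A-L).\tag{3.4}$$
So $0\le W\le H\le C(1+|A|+|L|^p)$. For $p>1$ it also follows that $W^\infty(x,A,0)=\Phi(x,A)$, so (2.4) implies (2.5).

Both $H$ and $W$ are uniformly Lipschitz in $A$, because $\Phi$ is.

Both are convex in $L$. Indeed, take competitors for $H(x,A,L_1)$ and $H(x,A,L_2)$. Divide $Q$ into $2^d$ equal cubes, and put rescaled copies of each competitor in half of them. This shows that $H(x,A,\cdot)$ is midpoint convex. It is locally bounded, hence convex. So is its infimal convolution with $\psi(x,\cdot)$. For $p=1$, convexity and the growth bound imply that $W$ is also uniformly Lipschitz in $L$.

The integral in (2.2) is continuous in $(\varphi,P)\in W^{1,1}\times L^p$. For fixed $(A,L)$, the infimum defining $W$ may therefore be restricted to a countable family of triples $(\varphi,P,M)$, independent of $x$, in which each $P$ takes finitely many values. In particular $W$ is Carathéodory.

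We now fix $x$ and omit it. For $\xi\in\mathbb M$ put
$$f_\xi(A)=\inf_L\{H(A,L)-\xi:L\},\qquad f_\xi^\infty(A)=\limsup_{t\to\infty}f_\xi(tA)/t.$$
The function $f_\xi$ is either identically $-\infty$ or finite and Lipschitz. By (3.4),
$$f_\xi(A)\le\Psi(A)-\xi:A,\qquad f_\xi(A)\le\Psi(0)+\Phi(A).\tag{3.5}$$

Let $K$ be the convex set of those $\xi$ for which $A\mapsto\Psi(A)-\xi:A$ is bounded below. It contains a neighbourhood of $0$, and $K=\mathbb M$ if $p>1$. Let $\Xi=\operatorname{int}K$, unless $p=d=1$. If $p=d=1$, let $\Xi=\{\xi:f_\xi\text{ is finite}\}$.

**Lemma 4 (duality).** *For $\xi\in\Xi$ the function $f_\xi$ is finite and quasiconvex. It is bounded below unless $p=d=1$. Moreover,*
$$W(A,L)=\sup_{\xi\in\Xi}\{\xi:L+f_\xi(A)\},\tag{3.6}$$
$$W^\infty(A,M)\le\sup_{\xi\in\Xi}\{\xi:M+f^\infty_\xi(A)\}\qquad\text{if }\operatorname{rank}A\le1 .\tag{3.7}$$

*Proof.* Taking the infimum over $L$ removes the constraint on $P$ in (2.2). Since $\nabla\varphi$ is uniformly continuous and $\Phi$ is Lipschitz, we can then minimise pointwise in $P$, using step functions. This gives
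$$f_\xi(A)=\inf_\varphi\int_Qe_\xi(A+\nabla\varphi)\,dy,\qquad e_\xi(A)=\inf_{P\in\mathbb M}\{\Psi(P)-\xi:P+\Phi(A-P)\}.$$
For $\xi\in K$ the function $e_\xi$ is Lipschitz and bounded below. By Dacorogna's formula [10, Theorem 6.9], $f_\xi$ is its quasiconvex envelope. If $d=1$ and $f_\xi$ is finite, the same expression is the convex envelope of $e_\xi$.

The conjugate of the finite convex function $H(A,\cdot)$ is $\xi\mapsto-f_\xi(A)$. This proves (3.6) when $W=H$.

In the concentration case, the recession function $\psi$ of $\Psi^{**}$ is the support function of $K=\operatorname{dom}\Psi^*$. The conjugate of $W(A,\cdot)$ therefore equals $-f_\xi(A)$ on $\overline K$ and $+\infty$ elsewhere. This gives (3.6) with $\overline K$ in place of $\Xi$. For $\xi\in\overline K$ and $0<t<1$ we have $t\xi\in\Xi$, and $f_{t\xi}\ge tf_\xi$ because $H\ge0$. Hence the supremum over $\Xi$ is the same.

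If $\operatorname{rank}A\le1$, then $t\mapsto f_\xi(tA)$ is convex. For $t>0$ this gives
$$f_\xi(tA)\le f_\xi(0)+tf_\xi^\infty(A)\le\Psi(0)+tf^\infty_\xi(A).$$
The constant $\Psi(0)$ does not depend on $\xi$. Inserting this in (3.6) at $(tA,tM)$ yields (3.7). ∎

## 4. Constructions and localisation

Part (a) of the next lemma is Alberti's construction [1], with the jump set placed in general position. General position will replace subadditivity of $\gamma$.

**Lemma 5.** *Let $O\subset\mathbb R^d$ be bounded and open.*

*(a) Let $Z\in L^1(O;\mathbb M)$ and $\varepsilon>0$, and let $S$ be a Borel set that is $\sigma$-finite for $\mathcal H$. There is $z\in SBV(\mathbb R^d;\mathbb R^k)$, vanishing outside $O$, such that*
$$\nabla z=Z\text{ in }O,\qquad \|z\|_{L^1}\le\varepsilon,\qquad |Dz|(\mathbb R^d)\le C_d\|Z\|_{L^1},\qquad\mathcal H(J_z\cap S)=0.$$

*(b) For $w\in GBV_\star(O;\mathbb R^k)$ there are $w_n\in SBV(O;\mathbb R^k)$ with $\nabla w_n=0$, $w_n\to w$ in measure, and $V_{w_n}(O)\le CV_w(O)$.*

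*(c) Given $x_0\in\Omega$, $A\in\mathbb M$ and $\delta\in(0,1]$, there is $s\in SBV_{\rm loc}(\mathbb R^d;\mathbb R^k)$ with $\nabla s=0$, $|[s]|\le\delta$, $|s(y)-Ay|\le(kd+1)\delta$, and*
$$\int_{J_s\cap O}\gamma(x_0,[s],\nu_s)\,d\mathcal H\le(\Phi(x_0,A)+\delta)\,\mathcal L(O).$$

*Proof.* (a) Only countably many hyperplanes orthogonal to a coordinate axis meet $S$ in positive $\mathcal H$-measure. Translate the dyadic grid so that it contains none of them. By density of step functions and a telescoping sum, we can write
$$Z=\sum_iA_i1_{Q_i},\qquad\sum_i|A_i|\mathcal L(Q_i)\le2\|Z\|_{L^1},$$
where the $Q_i\subset O$ are dyadic cubes of diameter as small as we wish. Let $y_i$ be the centre of $Q_i$. The series $z=\sum_iA_i(y-y_i)1_{Q_i}$ converges absolutely in $BV$, and $D^sz$ is concentrated on the grid. So $z$ has the required properties.

(b) Arguing componentwise and truncating, we may assume that $w$ is scalar, bounded and in $BV(O)$. Let $J^1=\{|[w]|\ge1\}$ and $w_{n,b}=\lfloor nw+b\rfloor/n$. By the coarea formula, $w_{n,b}\in SBV(O)$ for a.e. $b\in(0,1)$, and
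$$\int_0^1|Dw_{n,b}|(O\setminus J^1)\,db\le|Dw|(O\setminus J^1)=V_w(O\setminus J^1).$$
Also $V_{w_{n,b}}(J^1)\le\mathcal H(J^1)=V_w(J^1)$. Choose a suitable $b$ for each $n$.

(c) Write $A=\sum_{i=1}^Nt_i\zeta_i\otimes\nu_i$ with $|\zeta_i|\le\delta$ and $\sum_it_i\gamma(x_0,\zeta_i,\nu_i)\le\Phi(x_0,A)+\delta$. By Carathéodory's theorem for cones in $\mathbb M\times\mathbb R$, we may take $N\le kd+1$. Put
$$s(y)=\sum_i\zeta_i\lfloor t_i\,\nu_i\cdot y+b_i\rfloor,\qquad b\in(0,1)^N.$$
For a.e. $b$, different terms jump on different hyperplanes. Averaged over $b$, the jump set of the $i$-th term has area $t_i\mathcal L(O)$ in $O$. So some $b$ gives the estimate. ∎

A bound on $E(u_n,O)$ bounds $\nabla u_n$ in $L^p(O)$. A diagonal argument therefore shows that the infimum defining $I$ is attained when it is finite. It also shows that $I(\cdot,\cdot,O)$ is sequentially lower semicontinuous when $g$ converges in measure and $G$ converges in distributions. Clearly $I(g,G,O)$ depends only on the restriction of $(g,G)$ to $O$.

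Put $\mu_{g,G}=V_g+(1+|G|^p)\mathcal L$ if $p>1$, and $\mu_{g,G}=V_g+\mathcal L+|G|$ if $p=1$.

**Lemma 6.** *The set function $I(g,G,\cdot)$ extends to a Borel measure on $\Omega$. For every $w\in GBV_\star(\Omega;\mathbb R^k)$,*
$$I(g,G,\cdot)\le C\mu_{g,G},\tag{4.1}$$
$$I(g+w,G,\cdot)\le I(g,G,\cdot)+CV_w.\tag{4.2}$$

*Proof.* To get (4.1) on an open set $O$, use $u_n=w_n+z_n$. Here $w_n$ approximates $g$ as in Lemma 5(b), and $z_n$ comes from Lemma 5(a) with $\varepsilon=1/n$. We take $Z=G$ if $p>1$, and mollifications of $G\llcorner O$ if $p=1$.

Write $I(O)=I(g,G,O)$. We claim that, for open sets,
$$I(O'\cup O'')\le I(O)+I(O'')\qquad\text{whenever }O'\Subset O.\tag{4.3}$$
Let $u_n$ and $v_n$ be optimal sequences for $O$ and $O''$, with convergent energies. We may assume that $|\nabla u_n|\mathcal L$ and $|\nabla v_n|\mathcal L$ converge weakly\*. Take $\phi\in C_c^\infty(O;[0,1])$ equal to $1$ on $O'$.

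We have $\int_{O\cap O''}|u_n-v_n|\wedge1\,dx\to0$. By the coarea formula and Sard's theorem, after passing to a subsequence, a.e. $t\in(0,1)$ has the following properties:

* $\Gamma=\{\phi=t\}$ is a smooth compact hypersurface that is not charged by the two limit measures;
* $\mathcal H$-a.e. point of $\Gamma\cap O''$ is a Lebesgue point of every $u_n$ and $v_n$, and these functions are integrable on $\Gamma\cap O''$;
* $\int_{\Gamma\cap O''}|u_n-v_n|\wedge1\,d\mathcal H\to0$.

Use $u_n$ on $\{\phi>t\}$ and $v_n$ elsewhere. This is a competing sequence for $I(O'\cup O'')$, and its energy on $\Gamma$ tends to $0$ by (A2). This proves (4.3).

Let $F\subset O'\Subset O_1\Subset O$ with $F$ compact. Then (4.3) and (4.1) give $I(O)\le I(O_1)+C\mu_{g,G}(O\setminus F)$. So $I$ is inner regular, and then subadditive by (4.3). It is clearly increasing, and superadditive on disjoint open sets. By the De Giorgi–Letta criterion [4, Theorem 1.53], it extends to a Borel measure.

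For (4.2), let $O'\Subset O$, let $u_n$ be optimal for $I(O)$, and let $w_n$ approximate $w$ on $O$ as in Lemma 5(b). Since $\mathcal L(J_{w_n})=0$, Fubini's theorem gives $\mathcal H(J_{u_n}\cap(J_{w_n}-y))=0$ for a.e. $y$. Choose such $y_n$ tending to $0$. The sequence $u_n+w_n(\cdot+y_n)$ gives
$$I(g+w,G,O')\le I(O)+CV_w(O).$$
Now let $O'\uparrow O$. ∎

### Plan of the proof of Theorem 1

Fix an admissible pair, and write $\mathsf I=I(g,G,\cdot)$ and $\mu=\mu_{g,G}$. Fix an optimal sequence $u_n$ in $\Omega$ with $E(u_n,\cdot)\overset*\rightharpoonup\lambda$. Then $\lambda(\Omega)\le\mathsf I(\Omega)$.

The measures $\mathcal L$, $\sigma$ and $\mathcal H\llcorner\Sigma$ are mutually singular. By (4.1), $\mathsf I$ is absolutely continuous with respect to their sum. Let $\tau$ be any one of the three, and let $j_\tau$ be the corresponding integrand in (2.4). We shall prove that
$$\frac{d\mathsf I}{d\tau}\le j_\tau\le\frac{d\lambda}{d\tau}\qquad\tau\text{-a.e.}\tag{4.4}$$
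Since $\lambda(\Omega)\le\mathsf I(\Omega)$, equality must then hold a.e. in all three cases. This is Theorem 1.

## 5. Upper bounds for the bulk and Cantor parts

**Step 1.** Let $v\in W^{1,1}(O)$, $P\in L^p(O)$ and $Z\in L^1(O)$, with $Z=0$ outside the concentration case. We claim that
$$I(v,P+Z,O)\le\int_O\big[\Psi(x,P)+\Phi(x,\nabla v-P)+\psi(x,Z)\big]\,dx.\tag{5.1}$$

First let $v(y)=a+Ay$, let $P$ and $Z$ be constant, and let $O=B_r(x_0)$. Put $u=a+Py+s$, where $s$ is given by Lemma 5(c) for the matrix $A-P$. Then $|u-v|\le C\delta$. With $\kappa=1+C\omega(r)$, (3.1) gives
$$E(u,O)\le\int_O\Psi(x,P)\,dx+\kappa\,(\Phi(x_0,A-P)+\delta)\,\mathcal L(O).$$

In the concentration case we modify $u$. Let $t=n^{2d}$. By convexity, $\Psi^{**}(x_0,tZ)\le t\psi(x_0,Z)+C$. By Carathéodory's theorem there is $Z_t:Q\to\mathbb M$, constant on each of at most $kd+1$ parallel slabs, with
$$\int_QZ_t\,dy=tZ,\qquad\int_Q\Psi(x_0,Z_t)\,dy\le t\psi(x_0,Z)+C.$$
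For each $y_i\in n^{-1}\mathbb Z^d$ with $y_i+n^{-1}Q\subset O$, redefine $u$ on the much smaller cube $y_i+n^{-3}Q$. There we make it affine on each slab, with gradient $Z_t(n^3(y-y_i))$.

As $n\to\infty$, the modified functions converge to $u$ in measure. Their gradients are bounded in $L^1$ and have integral $n^{-d}Z$ on each small cube, so they converge weakly\* to $P+Z$. By (3.2), the bulk energy in the small cubes is at most $\kappa\psi(x_0,Z)\mathcal L(O)+o(1)$. The new interfaces have total area
$$O(n^d\,n^{-3(d-1)})=O(n^{3-2d}).$$
Since $\gamma$ is bounded and $d\ge2$, their energy tends to $0$.

In every case, letting $\delta\to0$ gives
$$I(v,P+Z,O)\le\int_O\Psi(x,P)\,dx+\kappa\,[\Phi(x_0,A-P)+\psi(x_0,Z)]\,\mathcal L(O).$$
The measure $I(v,P+Z,\cdot)$ is absolutely continuous by (4.1). Differentiating it proves (5.1) for affine $v$, constant $P$ and $Z$, and every open set.

By Lemma 6, (5.1) then holds when $v$ is continuous and piecewise affine and $P,Z$ are piecewise constant on a finite triangulation. The right side of (5.1) is continuous on $W^{1,1}\times L^p\times L^1$, and the left side is lower semicontinuous. Approximation on $O'\Subset O$, followed by inner regularity, proves the claim.

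**Step 2.** For $v\in W^{1,1}(O)$ and $L\in L^p(O)$ we claim that
$$I(v,L,O)\le\int_OW(x,\nabla v,L)\,dx.\tag{5.2}$$
By the approximation just used, we may assume that $\nabla v=A$ and $L$ are constant.

Take $(\varphi,P,M)$ in the countable family of Section 3, so that $\int_QP=L-M$. Extend $\varphi$ and $P$ periodically. Apply (5.1) to $v+n^{-1}\varphi(n\,\cdot)$, $P(n\,\cdot)$ and $Z=M$. Lower semicontinuity and the Riemann–Lebesgue lemma show that the density of $I(v,L,\cdot)$ is a.e. at most
$$\int_Q[\Psi(x,P)+\Phi(x,A+\nabla\varphi-P)]\,dy+\psi(x,M).$$
Taking the countable infimum gives (5.2).

**Step 3.** Let $m\in\mathbb N$ and $v=T_{0,m}(g)\in BV$. Let $\varrho_\varepsilon$ be mollifiers. For $O'\Subset\Omega$, (5.2) gives
$$I(v,G,O')\le\liminf_{\varepsilon\to0}\int_{O'}W(x,Dv*\varrho_\varepsilon,G*\varrho_\varepsilon)\,dx.\tag{5.3}$$
Let $G^s$ be the singular part of $G$. The Lipschitz properties of $W$ then give
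$$I(v,G,\cdot)\le W(x,\nabla v,G^a)\mathcal L+C|D^sv|+C|G^s|.$$
Hence $dI(v,G,\cdot)/d\mathcal L\le W(x,\nabla v,G^a)$ a.e.

For $\sigma$-a.e. $x_0$ let $(A,M)=\frac{d(Dv,G)}{d\sigma}(x_0)$. Write $B_r=B_r(x_0)$. By Besicovitch's theorem, the quantities
$$\mathcal L(B_r),\qquad|Dv-A\sigma|(B_r),\qquad|G-M\sigma|(B_r)$$
are $o(\sigma(B_r))$. If $p>1$, then $M=0$ and also $\int_{B_r}|G|^p\,dx=o(\sigma(B_r))$.

Let $\eta>0$. For $x$ close to $x_0$, all $t\ge0$ and all $A',L'\in\mathbb M$,
$$W(x,tA+A',tM+L')\le t\,(W^\infty(x_0,A,M)+\eta)+C_\eta+C|A'|+C|L'|^p.$$
For $p>1$ this follows from (3.4) and (3.1). For $p=1$ it follows from the Lipschitz continuity of $W$, from (3.2), and from the definition of $W^\infty$.

Insert this in (5.3) with $t=\sigma*\varrho_\varepsilon$ and $O'\Subset B_r$. Let $O'\uparrow B_r$, divide by $\sigma(B_r)$, and let $r\to0$ and then $\eta\to0$. We obtain
$$\frac{dI(v,G,\cdot)}{d\sigma}(x_0)\le W^\infty(x_0,A,M).$$

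Finally, $\mathsf I\le I(v,G,\cdot)+CV_{g-v}$ by (4.2). Let $\tau\in\{\mathcal L,\sigma\}$. By (2.1), at $\tau$-a.e. point and for $m$ large, $dV_{g-v}/d\tau=0$, and $Dv$ has the same $\tau$-density as $\nabla g\,\mathcal L+D^cg$. (Where $\tilde g$ does not exist, all these densities vanish a.e.) This proves the first inequality in (4.4) for $\mathcal L$ and $\sigma$. ∎

## 6. Lower bounds for the bulk and Cantor parts

For $v\in BV$ and a Lipschitz function $f$ on $\mathbb M$, write
$$f(Dv)=f(\nabla v)\mathcal L+f^\infty\Big(\frac{dD^sv}{d|D^sv|}\Big)|D^sv|.$$
We use two classical theorems.

* **Ambrosio–Dal Maso** [3]. If $f$ is quasiconvex and $0\le f\le C(1+|\cdot|)$, then $v\mapsto f(Dv)(U)$ is $L^1$-lower semicontinuous on $BV(U;\mathbb R^k)$ for every bounded open $U$. Apply this on the superlevel sets of a function $0\le\phi\in C_c(U)$, adding a constant to $f$ if needed. It follows that $v\mapsto\int\phi\,df(Dv)$ is lower semicontinuous whenever $f$ is quasiconvex, Lipschitz and bounded below.
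* **Alberti** [2]. For $v\in BV$, the matrix $dD^cv/d|D^cv|$ has rank one $|D^cv|$-a.e. By (2.1), $dD^cg/d\sigma$ therefore has rank at most one $\sigma$-a.e.

**Choice of the point.** Let $\tau\in\{\mathcal L,\sigma\}$. Consider the countable family of measures
$$\lambda,\quad G,\quad\mathcal L,\quad D(T_{a,2^{-i}}(g))\qquad(a\in\mathbb Q^k,\ i\in\mathbb N).$$
If $d=1$, then $g\in BV_{\rm loc}$, and we include $Dg$. For $\tau$-a.e. $x_0$, every member $\alpha$ of the family satisfies
$$\Big|\alpha-\frac{d\alpha}{d\tau}(x_0)\,\tau\Big|(B_\rho(x_0))=o(\tau(B_\rho(x_0))),\tag{6.1}$$
and the densities of the truncations at $x_0$ are those given by (2.1).

For $R\in\mathbb N$ define the bounded function
$$m_R(x)=\sup_{|X|\le R}|\Psi(x,X)-\Psi(x_0,X)|.$$
We may also assume that, for every $R$,
$$\int_{B_\rho(x_0)}m_R\,dx=o(\tau(B_\rho(x_0))).\tag{6.2}$$
For $\tau=\sigma$ this holds because $\sigma\perp\mathcal L$. For $\tau=\mathcal L$ it is Lebesgue's differentiation theorem for the map $x\mapsto\Psi(x,\cdot)$, with values in the separable space $C(\{|X|\le R\})$.

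Let $A$ and $M$ be the $\tau$-densities at $x_0$ of $\nabla g\,\mathcal L+D^cg$ and of $G$. Fix $\xi\in\Xi(x_0)$ and put $f=f_\xi(x_0,\cdot)$. By Lemma 4 and Alberti's theorem, it suffices to prove
$$\frac{d\lambda}{d\tau}(x_0)\ge\xi:M+\begin{cases}f(A)&\text{if }\tau=\mathcal L,\\ f^\infty(A)&\text{if }\tau=\sigma.\end{cases}\tag{6.3}$$
In the rest of this section, $C$ may depend on $x_0$ and $\xi$, but not on the parameters $\varepsilon$ and $N$.

**Freezing $x$.** Let $\varepsilon>0$ and take $\delta$ from (3.3). There are $R$ and a ball $U=B_r(x_0)\Subset\Omega$, with $r\le\delta$, such that
$$f(X)\le\Psi(x,X)-\xi:X+\varepsilon|X|+m_R(x)\qquad(x\in U,\ X\in\mathbb M).\tag{6.4}$$
For $|X|\le R$ this follows from (3.5). For $|X|>R$, with $R$ large, it follows from the superlinear growth of $\Psi$ if $p>1$, and from (3.5) and (A3) if $p=1$. By (3.5) we also have $f^\infty\le\Phi(x_0,\cdot)$.

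We postpone the case $p=d=1$. In the other cases we can shrink $U$ so that
$$\Psi(x,X)-\xi:X\ge-C\qquad(x\in U,\ X\in\mathbb M).\tag{6.5}$$
For $p>1$ this follows from (A1). For $p=1$, the condition $\xi\in\operatorname{int}K(x_0)$ gives $\Psi(x_0,X)-\xi:X\ge c'|X|-C$ for some $c'>0$, and we apply (A3).

From (6.5) we get $\xi:G\le\lambda+C\mathcal L$ on $U$. This proves (6.3) when $\tau=\sigma$ and $A=0$. At almost all remaining points $\tilde g(x_0)$ exists, and we assume this from now on.

**Truncation at small amplitudes.** Let $r_1,\dots,r_N$ be distinct numbers of the form $2^{-l}$, $l\in\mathbb N$, all at most $\delta/2$. Let $s=\min_ir_i$. Choose $a\in\mathbb Q^k$ with $|a-\tilde g(x_0)|<s$, and put $T_i=T_{a,r_i}$. We claim that for $u=u_n$, as measures on $U$,
$$\frac1N\sum_{i=1}^Nf(DT_i(u))+\xi:\nabla u\,\mathcal L\le E(u,\cdot)+\Big(\varepsilon+\frac CN\Big)V_u+\big(m_R+C1_{\{|u-a|>s\}}\big)\mathcal L .\tag{6.6}$$

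Consider first the absolutely continuous parts. Where $|u-a|\le r_i$, we have $\nabla(T_i(u))=\nabla u$, and (6.4) applies. Elsewhere $|u-a|>s$, and (6.5) gives
$$f(\nabla(T_i(u)))\le\Psi(x,\nabla u)-\xi:\nabla u+C+C|\nabla u|\,1_{\{r_i<|u-a|<2r_i\}}.$$
The sets in the last term are disjoint for different $i$. Averaging over $i$ gives the absolutely continuous part of (6.6).

At a jump point of $u$, let $b_-\le b_+$ be the two numbers $|u^\pm-a|$. There are three kinds of indices.

* If $b_+\le r_i$, the jump is unchanged and has size at most $\delta$. By (3.3), its contribution is at most $\gamma(x,[u],\nu_u)+\varepsilon(|[u]|\wedge1)$.
* If $b_-\ge2r_i$, the jump disappears.
* Otherwise $b_-/2<r_i<b_+$, and the contribution is at most $C\min\{|[u]|,r_i\}$.

The indices of the third kind satisfy
$$\sum_{b_-/2<r_i<b_+}\min\{|[u]|,r_i\}\le4(|[u]|\wedge1).$$
Indeed, if $b_+\le2b_-$, there are at most two such indices. If $b_+>2b_-$, then $|[u]|\ge b_+/2$, while the sum of these $r_i$ is at most $\min\{2b_+,1\}$. This proves (6.6).

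**Passing to the limit.** We have $V_{u_n}\le C(E(u_n,\cdot)+\mathcal L)$, and $T_i(u_n)\to T_i(g)$ in $L^1$. Test (6.6) with $0\le\phi\in C_c(U)$ and apply the Ambrosio–Dal Maso theorem. On $U$ we obtain
$$\frac1N\sum_if(DT_i(g))+\xi:G\le\lambda+C\Big(\varepsilon+\frac1N\Big)(\lambda+\mathcal L)+\big(m_R+C1_{\{|g-a|\ge s\}}\big)\mathcal L .\tag{6.7}$$

Evaluate (6.7) on $B_\rho(x_0)$, divide by $\tau(B_\rho(x_0))$, and let $\rho\to0$. The last term tends to $0$, by (6.2) and because $|a-\tilde g(x_0)|<s$.

Since $\nabla T_i(\tilde g(x_0))$ is the identity, each $DT_i(g)$ has $\tau$-density $A$ at $x_0$. By (6.1) and the Lipschitz continuity of $f$ and $f^\infty$, the first term tends to $f(A)$ if $\tau=\mathcal L$, and to $f^\infty(A)$ if $\tau=\sigma$. Letting $N\to\infty$ and $\varepsilon\to0$ proves (6.3).

**The case $p=d=1$.** The measure $\tau$ has no atoms, by the definition of $\Sigma$. So we may assume $\lambda(\{x_0\})=0$, and shrink $U$ until $\lambda(\overline U)<c\delta$. For large $n$, all jumps of $u_n$ in $U$ are then smaller than $\delta$. Hence $|Du_n|=V_{u_n}$ on $U$, and $u_n\overset*\rightharpoonup g$ in $BV(U)$.

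By (6.4) and (3.3), inequality (6.6) holds with every $T_i$ replaced by the identity and without the indicator term. The function $f$ is convex, so it is the sum of an affine function and a nonnegative convex function. The affine part passes to the limit by weak\* convergence. Thus (6.7) holds with the same changes, and (6.3) follows as before. ∎

## 7. The jump part

For a finite Radon measure $\alpha$ write $\alpha^j=d\alpha/d(\mathcal H\llcorner\Sigma)$. For $\mathcal H$-a.e. $x\in\Sigma$, with $\nu=\nu_g(x)$ and $\zeta=[g](x)$, we have as $\rho\to0$
$$g(x+\rho\,\cdot)-g^-(x)\to v_{\zeta,\nu}\ \text{ locally in measure},\qquad\rho^{1-d}\alpha(x+\rho\,\cdot)\overset*\rightharpoonup\alpha^j(x)\,\mathcal H\llcorner\nu^\perp.\tag{7.1}$$
For the second statement, cover almost all of $\Sigma$ by countably many $C^1$ hypersurfaces of finite area, and apply Besicovitch's theorem on each of them.

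We consider only points at which (7.1) holds for $\alpha=\lambda,\mathsf I,\mu,G,|G|$, and at which
$$0<\mu^j(x)=(|\zeta|\wedge1)+|G^j(x)|<\infty.$$
Put $M=G^j(x)$ and $h(x)=h(x,\zeta,M,\nu)$.

### Lower bound

Take $\rho_l\to0$. By a diagonal argument, choose $n_l$ such that
$$w_l(y)=u_{n_l}(x+\rho_ly)-g^-(x),\qquad\lambda_l=\rho_l^{1-d}E(u_{n_l},x+\rho_l\,\cdot)$$
satisfy, in $2Q_\nu$,
$$w_l\to v_{\zeta,\nu}\text{ in measure},\qquad\lambda_l\overset*\rightharpoonup\lambda^j(x)\,\mathcal H\llcorner\nu^\perp,\qquad\nabla w_l\,\mathcal L\overset*\rightharpoonup M\,\mathcal H\llcorner\nu^\perp.$$
By (A1),
$$c\rho_l^{1-p}|\nabla w_l|^p\mathcal L\le\lambda_l+C\rho_l\mathcal L.\tag{7.2}$$

By Fubini's theorem there are $s_l<1$ with $s_l\to1$ such that the traces satisfy
$$\int_{\partial(s_lQ_\nu)}|w_l-v_{\zeta,\nu}|\wedge1\,d\mathcal H\to0.$$
Let $\hat w_l=w_l$ in $s_lQ_\nu$ and $\hat w_l=v_{\zeta,\nu}$ in the rest of $Q_\nu$. Then $\hat w_l\in\mathcal C(\zeta,\nu)$.

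By the *cell energy* we mean the quantity minimised in the definition of $h_0$ if $p>1$, and in (2.3) with $\rho=\rho_l$ if $p=1$. By (3.1) and (3.2), the cell energy of $\hat w_l$ is at most
$$(1+o(1))\lambda_l(Q_\nu)+o(1)=\lambda^j(x)+o(1).$$
It remains to impose the constraint on the gradient.

If $p>1$, then $\nabla\hat w_l\to0$ in $L^p$ by (7.2). Apply Lemma 5(a) in $s_lQ_\nu$ with $Z=-\nabla\hat w_l$ and $S=J_{\hat w_l}$. Adding the resulting function to $\hat w_l$ makes the gradient vanish and costs $o(1)$.

If $p=1$, then $M_l=M-\int_{Q_\nu}\nabla\hat w_l\,dy\to0$. Indeed, by (7.2), no weak\* limit of $|\nabla w_l|\mathcal L$ charges $\partial Q_\nu$. Choose a cube $Q'\Subset Q_\nu\setminus(s_l\overline{Q_\nu}\cup\nu^\perp)$ with centre $y'$. Add to $\hat w_l$ the function
$$\mathcal L(Q')^{-1}M_l(y-y')1_{Q'}.$$
The gradient now has integral $M$, and the extra cell energy is at most $C(|M_l|+\rho_l)$.

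In both cases $h(x)\le\lambda^j(x)$.

### Upper bound

Fix $t>0$. Let $S$ be the set of points as above with
$$h(x)+2t\mu^j(x)\le\mathsf I^j(x).$$
Since $\mu^j>0$ a.e. on $\Sigma$, it suffices to prove that $S$ has outer measure $\mu^*(S)=0$.

Let $\varepsilon>0$. We claim that each $x\in S$ is the centre of a cube $Q_x\Subset\Omega$, of diameter $\ell_x<\varepsilon$ and with $\mu(\partial Q_x)=0$, that carries a function $u_x\in SBV(Q_x;\mathbb R^k)$ such that
$$E(u_x,Q_x)\le\mathsf I(Q_x)-t\mu(Q_x),\qquad\mu(B_{5\ell_x}(x))\le C_d\,\mu(Q_x),\tag{7.3}$$
$$\mathcal L(Q_x)+\int_{\partial Q_x}|u_x-\tilde g|\wedge1\,d\mathcal H+\Big|\int_{Q_x}\nabla u_x\,dy-G(Q_x)\Big|\le\varepsilon\mu(Q_x).\tag{7.4}$$

To see this, choose $\rho_l\to0$ and competitors $w_l$ in the definition of $h(x)$ whose cell energies tend to $h(x)$. Extend $w_l$ by $v_{\zeta,\nu}$ outside $Q_\nu$, and put
$$z_l(y)=g^-(x)+w_l((y-x)/\rho_l).$$
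By (7.1) and Fubini's theorem there are $s_l>1$ with $s_l\to1$ such that the cubes $Q^l=x+s_l\rho_lQ_\nu$ satisfy
$$\mu(\partial Q^l)=0,\qquad\int_{\partial Q^l}|z_l-\tilde g|\wedge1\,d\mathcal H=o(\rho_l^{d-1}).$$
By (3.1) and (3.2), $E(z_l,Q^l)\le(h(x)+o(1))\rho_l^{d-1}$. Also $\int_{Q^l}\nabla z_l\,dy=\rho_l^{d-1}M$. By (7.1), $\rho_l^{1-d}\alpha(Q^l)\to\alpha^j(x)$ for $\alpha=\mathsf I,\mu,G$. The second inequality in (7.3) also follows from (7.1), since $\mu^j(x)>0$. So we may take $Q_x=Q^l$ and $u_x=z_l$ with $l$ large.

Apply the $5r$-covering lemma to the balls $B_{\ell_x}(x)$. By (7.3), there are finitely many of the cubes, say $Q_i$ with functions $u^i$, that have disjoint closures and satisfy
$$\sum_i\mu(Q_i)\ge\frac{\mu^*(S)}{2C_d}.$$
Define an admissible pair $(g_\varepsilon,G_\varepsilon)$ to be $(u^i,\nabla u^i)$ on $Q_i$ and $(g,G)$ elsewhere.

We estimate the measure $I(g_\varepsilon,G_\varepsilon,\cdot)$. On $Q_i$ its mass is at most $E(u^i,Q_i)$, by the constant sequence. Outside the closed cubes it equals $\mathsf I$. On $\partial Q_i$ its mass is at most $C\varepsilon\mu(Q_i)$, by (4.1) and (7.4). Therefore
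$$I(g_\varepsilon,G_\varepsilon,\Omega)\le\mathsf I(\Omega)-\frac{t\,\mu^*(S)}{2C_d}+C\varepsilon\mu(\Omega).\tag{7.5}$$

By (7.4), $g_\varepsilon\to g$ in measure as $\varepsilon\to0$. By (7.3) and (A1), $|G_\varepsilon|(\Omega)$ is bounded. Hence, for $\phi\in C^1_c(\Omega)$, (7.4) gives
$$\Big|\int\phi\,d(G_\varepsilon-G)\Big|\le C\varepsilon\|\nabla\phi\|_\infty+\varepsilon\|\phi\|_\infty\,\mu(\Omega)\to0 .$$
Lower semicontinuity of $I$ and (7.5) now force $\mu^*(S)=0$.

This proves (4.4) for $\tau=\mathcal H\llcorner\Sigma$ and completes the proof of Theorem 1. ∎

## 8. Proofs of Proposition 2 and Corollary 3

*Proof of Proposition 2.* (a) The function $\gamma^0$ is positively one-homogeneous in $\zeta$ and comparable to $|\zeta|$. We have $\Phi(\zeta\otimes\nu)\le\gamma^0(\zeta,\nu)$, and $\gamma/\gamma^0\to1$ uniformly as $\zeta\to0$.

Let $u$ be a competitor in (2.6). For small $\varepsilon$, the pair
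$$\varphi=(u-Ay)*\varrho_\varepsilon,\qquad P=A+(\nabla u-A)*\varrho_\varepsilon$$
is a competitor in (2.2), and $A+\nabla\varphi-P=D^su*\varrho_\varepsilon$. By Jensen's inequality,
$$\int_Q\Phi(A+\nabla\varphi-P)\,dy\le\int_{J_u}\gamma^0([u],\nu_u)\,d\mathcal H.$$
Since $P\to\nabla u$ in $L^p$, this gives "$\le$" in (2.6).

Conversely, every competitor in (2.2) is a limit in $W^{1,1}\times L^p$ of pairs of the following kind. On a finite triangulation of $Q$, the function $\varphi$ is continuous and piecewise affine, and $P$ is piecewise constant with mean $L$. On the simplices touching $\partial Q$ we have $\varphi=0$ and $P=A$. (Set $P=A$ in a thin boundary layer, and restore the mean by adding a small constant elsewhere.)

For such a pair put $u=Ay$ on the boundary simplices. On each other simplex apply Lemma 5(c) to $A+\nabla\varphi-P$, and add an affine function with gradient $P$. This gives a competitor $u$ in (2.6) with $\nabla u=P$ and $|u-Ay-\varphi|\le C\delta$. The jumps on the faces of the triangulation cost $O(\delta)$. The other jumps cost at most $\int_Q\Phi(A+\nabla\varphi-P)\,dy+o(1)$ as $\delta\to0$. This gives "$\ge$".

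(b) The inequality, and the equality for convex $\Psi$, follow from (3.4). If $\min\{k,d\}=1$, quasiconvex functions are convex. So $W$ is jointly convex by (3.6). For fixed $X,Y$ with $\psi(Y)<\infty$, the function
$$P\mapsto W(X+P,Y+P)-\Phi(X)-\psi(Y)$$
is then convex, and it lies below $\Psi$ by (3.4). Hence it lies below $\Psi^{**}$, which gives the reverse inequality.

(c) For each $\varepsilon\in(0,1)$,
$$(1-\varepsilon)\Psi^\infty-C_\varepsilon\le\Psi\le(1+\varepsilon)\Psi^\infty+C_\varepsilon.$$
This proves the statement about (2.3). It also shows that $\psi=(\Psi^\infty)^{**}$, and that $W^\infty$ is the density $W$ associated with $\Psi^\infty$. So we may assume that $\Psi$ is positively one-homogeneous. Then so are $W$ and the functions $f_\xi$, $\xi\in\Xi$. The inequality "$\ge$" is (b).

For the converse we use the theorem of Kirchheim and Kristensen [16, Theorem 1.1]: a positively one-homogeneous rank-one convex function on $\mathbb M$ has a supporting linear function at every matrix of rank at most one. So for $\xi\in\Xi$ there is $\eta\in\mathbb M$ with $\eta:X\le f_\xi(X)$ for all $X$, and with equality at $X=A$.

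By (3.5), $\eta:X\le\Phi(X)$ and $(\xi+\eta):X\le\Psi(X)$ for all $X$. The second inequality implies $(\xi+\eta):X\le\psi(X)$. Also $\xi:X\le\psi(X)$, since $\xi\in K$. For every $P$, therefore,
$$\xi:M+f_\xi(A)=(\xi+\eta):P+\eta:(A-P)+\xi:(M-P)\le\psi(P)+\Phi(A-P)+\psi(M-P).$$
Now apply (3.6). ∎

*Proof of Corollary 3.* Let $I_0(G)$ be the infimum in the statement, and let $R(G)$ be the quantity (2.7). When finite, the infimum is attained by a diagonal argument. Lemma 5(a), with $S=J_{u_n}$ and $\varepsilon=1/n$, gives
$$I_0(G')\le I_0(G)+C\|G-G'\|_{L^1}.$$
The same estimate holds for $R$. So we may assume that $G$ is bounded.

Apply Theorem 1 with $p=2$ and $\Psi(x,A)=N|A-G(x)|^2$. This is allowed because no continuity in $x$ is required. By (3.4), $H(x,A,G(x))=\Phi(x,A-G(x))$. Hence $I(g,G,\Omega)=R(G)$ for every $N$, and so $R(G)\le I_0(G)$.

Conversely, an optimal sequence for $I(g,G,\Omega)$ satisfies
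$$\limsup_n\|\nabla u_n-G\|_{L^2}^2\le R(G)/N.$$
Correcting its gradients by Lemma 5(a) gives $I_0(G)\le R(G)+C\sqrt{R(G)/N}$, with $C$ independent of $N$. Let $N\to\infty$.

For the last assertion take $\gamma(\zeta)=\sum_i(|\zeta_i|\wedge1)$. Then $h_0\le\gamma$, and $\Phi(A)=\sum_i|A_i|$, where the $A_i$ are the rows of $A$. An optimal sequence therefore satisfies
$$\lim_n\mathcal V(u_n)\le\mathcal V(g)+\sum_i\int_\Omega\big(|G_i|+|\nabla g_i-G_i|-|\nabla g_i|\big)\,dx\le\mathcal V(g)+2\sum_i\|G_i\|_{L^1}.$$
By (2.7), the least possible value of $\liminf_n\mathcal V(u_n)$ equals this bound when $g=0$, and also when $G=0$ and $g$ is affine. So neither constant can be lowered. ∎
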